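\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title[Subsums with a double bound]{Subsums in $\mathbb{F}_p$ with a double bound\\ on the number of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{abstract}
Let $A\subset\F$ have $d$ elements and satisfy $A\cap(-A)=\emptyset$. Balandraud found the least possible number of sums of at least $\alpha$ distinct elements of $A$. For the sums of at least $\alpha$ and at most $d-\beta$ distinct elements, he conjectured the lower bound
\[\min\left\{p,\frac{d(d+1)}2-\frac{\alpha(\alpha+1)}2-\frac{\beta(\beta+1)}2+1\right\},\]
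with one family of exceptions. We show that this list of exceptions is incomplete, and we prove the corrected conjecture for all sufficiently large primes. For every prime, we prove that the bound can fail only if the set of subsums is $\F\setminus\{0\}$, and we characterize the failures when $\max\{\alpha,\beta\}<2d/3$ or $\max\{\alpha,\beta\}\le d-36$. The proof uses the polynomial method with Schur $Q$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $T_n=n(n+1)/2$. For $A\subset\F$, we write $\sigma(A)$ for the sum of the elements of $A$, and $h^\wedge A$ for the set of sums of $h$ distinct elements of $A$. The following result settled the Erd\H os--Heilbronn conjecture.

\begin{theo}[Dias da Silva, Hamidoune \cite{DH}]\label{DH}
For $A\subset\F$ and $0\le h\le|A|$, one has $|h^\wedge A|\ge\min\{p,h(|A|-h)+1\}$.
\end{theo}

We are interested in unions of consecutive sets $h^\wedge A$.

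\begin{defi}
A non-empty set $A\subset\F$ is \emph{asymmetric} if $A\cap(-A)=\emptyset$. It is a \emph{minimal zero-sum set} if $\sigma(A)=0$ and no proper non-empty subset has sum $0$. For $d=|A|$ and integers $\alpha,\beta\ge0$ with $\alpha+\beta\le d$, we put
\[\Sigma_\alpha^\beta(A)=\bigcup_{h=\alpha}^{d-\beta}h^\wedge A,\qquad N=N(\alpha,\beta)=T_d-T_\alpha-T_\beta.\]
\end{defi}

Since $\Sigma_\alpha^\beta(A)=\sigma(A)-\Sigma_\beta^\alpha(A)$, we may always assume $\alpha\le\beta$. The case of a single bound is known.

\begin{theo}[Balandraud \cite{B1,B2}]\label{Bal}
If $A$ is asymmetric, then $|\Sigma_0^\beta(A)|\ge\min\{p,T_d-T_\beta+1\}$.
\end{theo}

Analogues in the integers are given in \cite{BP}. For the double bound, the following was proposed in \cite{B2}, and we know of no earlier progress on it.

\begin{conj}[Balandraud]
If $A$ is asymmetric, then
\begin{equation}\label{bound}
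|\Sigma_\alpha^\beta(A)|\ge\min\{p,N+1\},
\end{equation}
unless $p=T_d-4$, $A$ is a dilate of $\{1,-2,3,\dots,d\}$ and $(\alpha,\beta)$ is $(1,1)$, $(1,2)$ or $(2,1)$.
\end{conj}

As stated, the conjecture is false. The set $A=\{-1,2,3,4,5\}\subset\mathbb{F}_{13}$ is an asymmetric minimal zero-sum set, so $0\notin\Sigma_1^1(A)$, although $N(1,1)=13$. Our main result shows how to correct it.

\begin{theo}\label{Main}
There is an absolute constant $p_0$ with the following property. Let $A\subset\F$ be asymmetric, $d=|A|$, $0\le\alpha\le\beta$ and $\alpha+\beta\le d$.
\begin{enumerate}
\item The bound \eqref{bound} holds unless $\sigma(A)=0$ and $\Sigma_\alpha^\beta(A)=\F\setminus\{0\}$.
\item Assume that $p>p_0$, or $\beta<2d/3$, or $\beta\le d-36$. Then \eqref{bound} fails if and only if $A$ is a minimal zero-sum set and either
\begin{itemize}
\item $p=T_d-2$ and $(\alpha,\beta)=(1,1)$, or
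\item $p=T_d-4$ and $(\alpha,\beta)\in\{(1,1),(1,2)\}$.
\end{itemize}
\end{enumerate}
\end{theo}

For large primes, the exceptional sets can be listed.

\begin{theo}\label{Sets}
Let $p$ be large enough. Up to dilation, the asymmetric minimal zero-sum sets with $d$ elements are:
\begin{itemize}
\item for $p=T_d-4$, the set $\{1,-2,3,\dots,d\}$;
\item for $p=T_d-2$, the three sets $\{-1,2,3,\dots,d\}$, $\{1,-2,3,\dots,d-1,d+2\}$ and $\{1,-2,3,\dots,d-2,d,d+1\}$.
\end{itemize}
\end{theo}

Some remarks are in order.
\begin{itemize}
\item The bound \eqref{bound} is attained by $A=[1,d]$, for which $\Sigma_\alpha^\beta(A)=[T_\alpha,T_d-T_\beta]$.
\item Part (1) contains Theorem \ref{Bal}, because $0\in\Sigma_0^\beta(A)$. It also gives $|\Sigma_\alpha^\beta(A)|\ge\min\{p-1,N+1\}$ with no exception.
\item We do not prove part (2) for the finitely many cases where $p\le p_0$, $\beta\ge2d/3$ and $d-\beta\le35$ all hold. There, only the membership of $0$ is in question, and we do not compute $p_0$.
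\end{itemize}

Section \ref{method} sets up the method. Section \ref{generic} reduces Theorem \ref{Main} to the critical case $N=p$, where the leading coefficient that the method would normally use vanishes modulo $p$. Section \ref{critical} treats this case by showing that the odd power sums of a counterexample vanish one after the other. The idea of recovering an extremal set from further coefficients is due to K\'arolyi \cite{Ka}. Section \ref{sets} deduces Theorem \ref{Sets} from a result of Deshouillers and Prakash.

\section{The polynomial method with Schur $Q$-functions}\label{method}

From now on $A=\{a_1,\dots,a_d\}$ is asymmetric, so $p>2d$, and $\alpha\le\beta$.

\subsection{A coefficient formula}

We use standard facts from \cite[III.8]{Ma}. For a list $\lambda$ of positive integers, $\ell(\lambda)$ is its length and $\|\lambda\|$ its sum. Strict partitions are identified with sets, and $\rho_n=(n,\dots,1)$. For a strict partition $\lambda\subset[1,d]$, let $\lambda^\vee=[1,d]\setminus\lambda$.

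Given a series $q(y)=1+q_1y+\cdots$ with $q(y)q(-y)=1$, put
\[Q^q(y,y')=\frac{y-y'}{y+y'}\bigl(q(y)q(y')-1\bigr)=\sum_{i,j\ge0}Q_{ij}\,y^iy'^j.\]
Let $Q_\lambda[q]$ be the Pfaffian of $(Q_{\lambda_i\lambda_j})$, where a $0$ is appended to $\lambda$ if $\ell(\lambda)$ is odd. It is alternating in $\lambda$. Put $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$. For $q=\prod_i(1+u_iy)/(1-u_iy)$, these are Schur's polynomials $Q_\lambda(u)$ and $P_\lambda(u)$, which vanish when there are fewer than $\ell(\lambda)$ variables. For $x=(x_1,\dots,x_d)$, we put
\[q_x(y)=\prod_{i}\Bigl(\frac{1+x_iy}{1-x_iy}\Bigr)^{1/2},\qquad Q_\lambda[x]=Q_\lambda[q_x],\qquad\pi=x_1+\dots+x_d.\]
All coefficients lie in $\mathbb{Z}[1/2]$.

Let $g^{\kappa/\mu}$ be the number of standard tableaux of shifted shape $\kappa/\mu$. Schur's formula reads
\[g^\kappa=\|\kappa\|!\,\gamma(\kappa),\qquad\text{where }\ \gamma(\kappa)=\prod_i\frac1{\kappa_i!}\prod_{i<j}\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}.\]
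For a strict partition $\kappa\subset[1,d]$, the number $\gamma(\kappa)$ is a unit modulo $p$.

For $I\subset A$, let $x^I$ be the vector $a=(a_1,\dots,a_d)$ with the signs of the elements of $I$ changed. Thus $\pi(x^I)=\sigma(A)-2\sigma(I)$. For a symmetric polynomial $\phi(x)$, define
\[\int\phi=\sum_{I\subset A}\frac{\phi(x^I)}{\prod_ix^I_i\prod_{i<j}(x^I_i+x^I_j)}.\]
The denominators are non-zero since $A$ is asymmetric. This sum plays the role that the coefficient formula of \cite{KP,La} plays in \cite{B2}.

\begin{lem}\label{int}
\begin{enumerate}
\item[(i)] If $\phi$ is homogeneous, then $\int\phi$ is a polynomial in $a_1^2,\dots,a_d^2$, homogeneous of degree $\deg\phi-T_d$ in $a$. It is therefore $0$ if this degree is negative or odd.
\item[(ii)] If $\lambda\subset[1,d]$ and $\mu$ are strict partitions and $n=T_d-\|\lambda\|-\|\mu\|\ge0$, then $\int\pi^nP_\lambda[x]P_\mu[x]=2^ng^{\lambda^\vee/\mu}$.
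\item[(iii)] If $\lambda$ is a list of distinct elements of $[1,d]$ and $n=T_d-\|\lambda\|$, then
\[\int\pi^nQ_\lambda[x]=2^nn!\,\gamma(\rho_d)\,\Pi(\lambda),\qquad\Pi(\lambda)=\prod_i\frac{(d+\lambda_i)!}{\lambda_i!\,(d-\lambda_i)!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.\]
This is non-zero in $\F$ if $n<p$.
\end{enumerate}
\end{lem}

\begin{proof}
View the $a_i$ as indeterminates. The product of $\int\phi$ and $\prod_i a_i\prod_{i<j}(a_i^2-a_j^2)$ is a polynomial that is alternating and odd in each variable. This gives (i).

For $n=0$, (ii) says that $\int P_\lambda P_\mu$ is $1$ if $\mu=\lambda^\vee$ and $0$ otherwise. This is Poincar\'e duality for the orthogonal Grassmannian, see \cite[\S6]{Pr} and \cite{PR}. It is usually stated with $\prod(1+x_iy)$ in place of $q_x$. The ratio of these two series is symmetric in the $x_i^2$, so by (i) the change has no effect. The general case follows from the Pieri rule $\pi P_\mu=2\sum_\nu P_\nu$, where $\nu$ runs over the strict partitions obtained by adding a box to $\mu$.

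Finally (iii) follows from (ii), Schur's formula and the identity $\gamma(\lambda^\vee)=2^{-\ell(\lambda)}\gamma(\rho_d)\Pi(\lambda)$ for decreasing $\lambda$.
\end{proof}

\subsection{Polynomials that detect the number of terms}

We say that an integer is of the \emph{first kind} if it has the parity of $\alpha+\beta$, and of the \emph{second kind} otherwise. Its \emph{standard sign} is $(-1)^\alpha$ in the first case and $-(-1)^\alpha$ in the second.

Let $L=(l_1,\dots,l_m)$ be a list of positive integers, each carrying a sign $\eta_i$. Let $n_1$ and $n_2$ be the numbers of entries of each kind, where an entry with non-standard sign counts as $-1$. We call $L$ \emph{admissible} if
\[n_1-n_2\ge\alpha\qquad\text{and}\qquad n_1+n_2\ge\beta.\]
We define
\begin{equation}\label{FL}
F_L(x)=\sum_{S}\sgn(S)\,(-1)^{\lfloor\ell(S)/2\rfloor}\,\eta_S\,Q_S[a]\,Q_{L\setminus S}[x].
\end{equation}
Here $S$ runs over the sublists of $L$, $\eta_S$ is the product of the signs carried by $S$, and $\sgn(S)$ is the sign of the permutation that moves $S$ to the front. Sums of this type occur in \cite{PR} as classes of degeneracy loci.

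\begin{lem}\label{pf}
If $L$ is admissible, then $F_L(x^I)=0$ unless $\alpha\le|I|\le d-\beta$.
\end{lem}

\begin{proof}
Admissibility means that $(-1)^\alpha\sum\eta_i\ge\alpha$ and $(-1)^\beta\sum(-1)^{l_i}\eta_i\ge\beta$. Replacing $a$ by $-a$ while keeping $x$ changes $I$ into its complement, and in \eqref{FL} it changes $\eta_i$ into $(-1)^{l_i}\eta_i$. So it suffices to show that the first inequality gives $F_L(x^I)=0$ for $|I|<\alpha$.

Write $s=q_x$ and $t=q_a$, and put
\[B_{\eta\eta'}(y,y')=Q^s(y,y')-\eta\eta'Q^t(y,y')+\eta\,t(y)s(y')-\eta's(y)t(y').\]
If $m$ is odd, append to $L$ the entry $0$ with sign $-$. Let $B$ be the skew-symmetric matrix whose $(i,j)$ entry is the coefficient of $y^{l_i}y'^{l_j}$ in $B_{\eta_i\eta_j}$. Then $\operatorname{Pf}B=F_L$ if $m$ is even, and $\operatorname{Pf}B=2F_L$ if $m$ is odd.

To see this, view $Q^s$ and $s$ as a $2$-form and a $1$-form on a space with basis $(e_l)_{l\ge0}$, and $Q^t$ and $t$ likewise on a space with basis $(e'_l)_{l\ge0}$. The sum \eqref{FL} is the value of $e^{-Q^t}(1+t)\wedge e^{Q^s}(1+s)$ on the vectors $e_{l_i}+\eta_ie'_{l_i}$. The even part of this form is $\exp(Q^s-Q^t+t\wedge s)$, and its odd part is $\exp(Q^s-Q^t+t\wedge s)\wedge(s+t)$. The appended column of $B$ consists of the values of $2(s+t)$, so the claim follows.

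Now let $x=x^I$, $K(y)=\prod_{u\in I}(1+uy)$ and $E=t/K$. Then $s(y)=E(y)K(-y)$, and $B_{\eta\eta}$ is $E(y)E(y')$ times
\[\frac{y-y'}{y+y'}\bigl(K(-y)K(-y')-K(y)K(y')\bigr)+\eta\bigl(K(y)K(-y')-K(-y)K(y')\bigr).\]
This is a polynomial of degree at most $|I|$ in each variable, and it is divisible by $yy'$ when $\eta=+$. Hence the block of $B$ indexed by the $m_+$ positive signs has rank at most $|I|$, and the block indexed by the $m_-$ negative signs has rank at most $|I|+1$.

The size $m_++m_-$ of $B$ is even. If $\alpha$ is even, then $m_+-m_-\ge\alpha$, and $B$ has rank at most $|I|+2m_-$. If $\alpha$ is odd, then $m_--m_+\ge\alpha+1$, and $B$ has rank at most $|I|+1+2m_+$. In both cases $B$ is singular when $|I|<\alpha$.
\end{proof}

Put $b=\beta-\alpha$ and $h=d-\beta$. The basic admissible list, taken with standard signs, is
\[\Lambda=\rho_\alpha+\rho_\beta=\{1,\dots,b\}\cup\{b+2,b+4,\dots,\alpha+\beta\}.\]
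It has $n_1+n_2=\beta$, and $n_1-n_2$ equals $\alpha$ if $b$ is even and $\alpha+1$ if $b$ is odd. Its complement $M=\Lambda^\vee$ has $h$ elements, with sum $N$. These are the integers $b+1,b+3,\dots$ of the second kind and the integers $\alpha+\beta+2,\alpha+\beta+4,\dots$ of the first kind, up to $d$.

\begin{lem}\label{stair}
One has $g^{[\beta+1,d]/\rho_\alpha}=g^M=N!\,\gamma(M)$.
\end{lem}

\begin{proof}
By Lemma \ref{int}(ii), it suffices to show that $P_\Lambda=P_{\rho_\alpha}P_{\rho_\beta}$. This identity is known (it goes back, we believe, to Worley \cite{Wo}; see also \cite{Pa} for a product formula for this number of tableaux), but it follows quickly from Lemma \ref{pf}, whose proof is valid for indeterminate $a_i$.

Take $x=(u,v)$ and $a=(-u,v)$ for two lists $u,v$ of indeterminates. Then $F_\Lambda$ is a combination of products $P_\mu(u)P_\nu(v)$ of degree $T_\alpha+T_\beta$, with coefficients independent of the lengths of $u$ and $v$. It vanishes if $u$ has fewer than $\alpha$ entries or $v$ has fewer than $\beta$. So only terms with $\ell(\mu)\ge\alpha$ and $\ell(\nu)\ge\beta$ occur, and $F_\Lambda$ is a multiple of $P_{\rho_\alpha}(u)P_{\rho_\beta}(v)$. For $u=v$ we have $q_a=1$ and $F_\Lambda=Q_\Lambda(u)$. Comparing leading monomials gives the identity.
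\end{proof}

\section{The bound away from the critical case}\label{generic}

\begin{prop}\label{small}
The bound \eqref{bound} holds if $N<p$ or $\alpha+\beta\ge d-1$.
\end{prop}

\begin{proof}
Suppose that $N<p$ and $|\Sigma_\alpha^\beta(A)|\le N$. Let $f$ be a monic polynomial of degree $N$ that vanishes at $\sigma(A)-2c_0$ for all $c_0\in\Sigma_\alpha^\beta(A)$. By Lemma \ref{pf}, $f(\pi)F_\Lambda$ vanishes at every $x^I$. By Lemma \ref{int}, however, $\int f(\pi)F_\Lambda=\int\pi^NQ_\Lambda[x]\ne0$.

If $\alpha+\beta=d$, then $\Sigma_\alpha^\beta(A)=\alpha^\wedge A$ and $N=\alpha\beta$. If $\alpha+\beta=d-1$, then $\Sigma_\alpha^\beta(A)=(\alpha+1)^\wedge(A\cup\{0\})$ and $N=(\alpha+1)(\beta+1)$. In both cases Theorem \ref{DH} applies.
\end{proof}

Now let $N\ge p$, and suppose that some $c_0\in\F$ is not in $\Sigma_\alpha^\beta(A)$. Put
\[\delta=N-p+1,\qquad D=T_d-p+1=T_\alpha+T_\beta+\delta,\qquad c=\sigma(A)-2c_0.\]
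We have $(\pi-c)^{p-1}=1$ at every $x^I$ with $\alpha\le|I|\le d-\beta$. So if a symmetric polynomial $F$ of degree less than $T_d$ vanishes at all the other $x^I$, then
\begin{equation}\label{key}
\int(\pi-c)^{p-1}F=\int F=0.
\end{equation}
Homogeneous components of $F$ of degree less than $D$ do not contribute to the left-hand side.

\begin{prop}\label{over}
If $2\le\delta\le\alpha$, then $\Sigma_\alpha^\beta(A)=\F$.
\end{prop}

\begin{proof}
Suppose that $c_0$ is missed. Let $\nu\subset[1,d]$ be a strict partition with $\beta$ parts and sum $T_\beta+\delta$, and let $F=Q_{\rho_\alpha}[q_x/q_a]\,Q_\nu[q_xq_a]$. Then $F(x^I)=Q_{\rho_\alpha}(-I)\,Q_\nu(A\setminus I)$, which vanishes unless $\alpha\le|I|\le d-\beta$. The leading form of $F$ is $Q_{\rho_\alpha}[x]Q_\nu[x]$, of degree $D$. By \eqref{key} and Lemma \ref{int}(ii),
\begin{equation}\label{div}
g^{\nu^\vee/\rho_\alpha}\equiv0\pmod p\qquad\text{for every such }\nu.
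\end{equation}

For a list $\kappa$ of $h$ positive integers, consider the alternating function
\[C(\kappa)=\sum_{U}\sgn(U)\,\frac{\prod_{i<j\in U}(\kappa_i-\kappa_j)}{\prod_{i\in U}(\kappa_i-1)!}\,\gamma\bigl((\kappa_i)_{i\notin U}\bigr),\]
where $U$ runs over the sets of $\alpha$ indices. Ivanov's formula \cite[Theorem 1.6 and (1.3)]{Iv} gives $g^{\kappa/\rho_\alpha}=(\|\kappa\|-T_\alpha)!\,C(\kappa)$ for strictly decreasing $\kappa$. We claim that, if the $\kappa_i$ are distinct and larger than $\delta$,
\begin{equation}\label{eig}
\sum_{i=1}^h\frac{(\kappa_i-\delta)!}{(\kappa_i-1)!}\,C(\kappa_1,\dots,\kappa_i-\delta,\dots,\kappa_h)=(\|\kappa\|-\delta T_\alpha)\,C(\kappa).
\end{equation}
Indeed, for each $U$ the indices $i\in U$ and $i\notin U$ multiply the term of $U$ respectively by
\begin{align*}
\sum_{i\in U}(\kappa_i-\delta)\prod_{j\in U\setminus\{i\}}\frac{\kappa_i-\kappa_j-\delta}{\kappa_i-\kappa_j}&=\sum_{i\in U}\kappa_i-\delta T_\alpha,\\
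\sum_{i\notin U}\kappa_i\prod_{j\notin U\cup\{i\}}\frac{(\kappa_i-\kappa_j-\delta)(\kappa_i+\kappa_j)}{(\kappa_i-\kappa_j)(\kappa_i+\kappa_j-\delta)}&=\sum_{i\notin U}\kappa_i.
\end{align*}
These two identities are the residue theorem for the rational functions
\[(z-\delta)\prod_{j\in U}\frac{z-\delta-\kappa_j}{z-\kappa_j}\qquad\text{and}\qquad(2z-\delta)\prod_{j\notin U}\frac{(z-\delta-\kappa_j)(z+\kappa_j)}{(z-\kappa_j)(z-\delta+\kappa_j)}.\]

Apply \eqref{eig} to $\kappa=(d,\dots,\beta+1)$, which is allowed since $\delta\le\beta$. Each value of $C$ on the left is $0$ or $\pm g^{\nu^\vee/\rho_\alpha}/(p-1)!$, so the left-hand side vanishes modulo $p$ by \eqref{div}. On the right, $C(\kappa)=\gamma(M)$ is a unit by Lemma \ref{stair}, and
\[\|\kappa\|-\delta T_\alpha=N-(\delta-1)T_\alpha\equiv-\tfrac12(\delta-1)(\alpha-1)(\alpha+2)\not\equiv0\pmod p.\]
This is a contradiction.
\end{proof}

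\section{The critical case $N=p$}\label{critical}

Until Subsection \ref{dense}, we assume that
\[N=p,\qquad\alpha\ge1,\qquad\alpha+\beta\le d-2,\qquad c_0\notin\Sigma_\alpha^\beta(A).\]
Thus $h\ge3$, $D=\|\Lambda\|+1$, and $M$ has elements of both kinds.

\subsection{The equations}

Let $k=2n-1\le d$ be an odd integer such that $q_a(y)=1+\theta y^k+O(y^{k+1})$. If $k>1$, we also assume that $c=0$. For $k=1$ there is no condition, and $\theta=\sigma(A)$. Our aim is to prove that $\theta=0$.

We have $Q_S[a]=0$ for $0<\|S\|<k$. If $\|S\|=k$, then $Q_S[a]$ equals $\theta$ for $\ell(S)=1$, $\pm2\theta$ for $\ell(S)=2$, and $0$ for longer $S$.

Let $L$ be admissible with $\|L\|=D+k$, which is less than $T_d$, and apply \eqref{key} to $F_L$. The terms of \eqref{FL} with $\|S\|>k$ do not contribute. Moreover $\int\pi^{p-1}Q_L[x]=0$, because its degree $k$ is odd. We obtain
\begin{equation}\label{E}
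c\int\pi^{p-2}Q_L[x]+\sum_{\|S\|=k}\sgn(S)(-1)^{\lfloor\ell(S)/2\rfloor}\eta_S\,Q_S[a]\int\pi^{p-1}Q_{L\setminus S}[x]=0.
\end{equation}

\subsection{The case $k>b$}

Here we choose $L$ so that a single term survives, as is done with the coefficient formula in \cite{B2}.

\begin{lem}\label{A}
If $k>b$, then $\theta=0$, unless $\alpha=1$, $\beta\le2$ and $k=2\beta+1$.
\end{lem}

\begin{proof}
We look for a strict partition $\lambda\subset[1,d]$ of $D$ and a part $j\le k$ of $\lambda$ of the second kind, with $k-j\notin\lambda$. Let $L$ consist of $\lambda$ and $k-j$ with standard signs (omitting $k-j$ if it is $0$), and of a second copy of $j$ with non-standard sign.

Suppose that $L$ is admissible. Since $Q_\lambda$ is alternating, a term of \eqref{E} vanishes unless $S$ contains exactly one copy of $j$. So $S$ consists of $k-j$ and one of the two copies. Exchanging the copies changes both $\sgn(S)$ and $\eta_S$, so the two terms are equal. Then \eqref{E} reads $\theta\int\pi^{p-1}Q_\lambda[x]=0$, and $\theta=0$ by Lemma \ref{int}(iii).

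For $i\in\{b,b+2,\dots,\alpha+\beta\}$, let $\lambda^{(i)}=(\Lambda\setminus\{i\})\cup\{i+1\}$. The integers of the first kind that do not belong to $\lambda^{(i)}$ include $i$ and all those larger than $\alpha+\beta$. We choose $\lambda$ and $j$ as follows.
\begin{itemize}
\item If $b\ge2$, let $j\in\{1,2\}$ be of the second kind. Then $j<b\le k-j$. Take $\lambda=\lambda^{(i)}$ with $i=\min\{k-j,\alpha+\beta\}$.
\item If $b\le1$ and $k\ge2\beta+3$, take $\lambda=\lambda^{(b)}$ and $j=b+1$. Then $k-j\ge\alpha+\beta+2$.
\item If $b\le1$ and $k\le2\beta+1$, write $\{n-1,n\}=\{i,j\}$ with $i$ of the first kind. If $j=i+1$, take $\lambda=\lambda^{(i)}$. If $j=i-1$, then $b+2\le i\le\beta+1$. When $i<\alpha+\beta$, let $\lambda$ be obtained from $\Lambda$ by replacing $i$ by $i-1$ and $\alpha+\beta$ by $\alpha+\beta+2$. Otherwise $\alpha=1$ and $k=2\beta+1$, which is the excluded case.
\end{itemize}
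In each case $L$ has the same $n_2$ as $\Lambda$ and at least the same $n_1$, so it is admissible.
\end{proof}

\subsection{The case $k\le b$}

Let $\mu$ be obtained from $M$ by lowering some elements by even amounts that add up to $k+1$, the elements remaining distinct. They remain non-negative, and $0$ can only occur if $k=b$. The list $\lambda=[1,d]\setminus\mu$, with standard signs, has sum $D+k$. It is admissible: its numbers $n_1,n_2$ are those of $\Lambda$, except that $n_2$ increases by $1$ if $0\in\mu$, and in that case $b$ is odd.

For $0\le i<n$, put
\[S_i=\{i,k-i\}\setminus\{0\},\qquad r_i(t)=\prod_{s\in S_i}\frac{s-t}{s+t}.\]
If $S=S_i$ is contained in $\lambda$, then
\[\sgn(S)\frac{\Pi(\lambda\setminus S)}{\Pi(\lambda)}=\frac1{\Pi(S)}\prod_{l\in\lambda\setminus S}\frac1{r_i(l)}.\]
Up to a non-zero factor that depends only on $i$, this is $\prod_{t\in\mu}r_i(t)$. That product is $0$ if $S_i\not\subset\lambda$. Hence, by Lemma \ref{int}(iii), equation \eqref{E} divided by $\Pi(\lambda)$ becomes
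\begin{equation}\label{H}
c\,C_*+\theta\sum_{i=0}^{n-1}C_i\prod_{t\in\mu}r_i(t)=0,
\end{equation}
where $C_*$ and the $C_i$ are non-zero and do not depend on $\mu$. Note that $r_i(t)\ne0$ for $t\in M$, since $t>b\ge k$.

\begin{lem}\label{B}
If $k\le b$ and $n<h$, then $\theta=0$ and $c=0$.
\end{lem}

\begin{proof}
Any of the $n$ smallest elements of $M$ of a given kind can be lowered by $2n$. Both kinds occur and $h>n$, so at least $n+1$ elements $t\in M$ can be lowered in this way. With $m=t-n$ and $j=n-i$, we have
\[\frac{r_i(t-2n)}{r_i(t)}=\frac{\bigl(m^2-(2n-j)^2\bigr)\bigl(m^2-(2n+j-1)^2\bigr)}{(m^2-j^2)\bigl(m^2-(j-1)^2\bigr)},\]
where the factor $m^2-n^2$ is to be cancelled when $j=n$. So the left-hand side of \eqref{H} is a rational function of $m^2$, with denominator $\prod_{j=0}^{n-1}(m^2-j^2)$ and with numerator of degree at most $n$.

This function vanishes for $n+1$ integers $m\in[n,d]$, whose squares are distinct modulo $p$. Hence it vanishes identically. Only the term $j=1$ has a pole at $m^2=0$. It follows that $\theta=0$, and then that $c=0$.
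\end{proof}

When $n\ge h$, there are too few such sets $\mu$, and we lower five elements at once.

\begin{lem}\label{C}
If $k\le b$ and $36\le h\le n$, then $\theta=0$.
\end{lem}

\begin{proof}
Suppose that $\theta\ne0$; recall that $c=0$ since $k>1$. As $d=b+\alpha+h\le2b$ and $p=\|M\|>hb$, we have $p>3d$. For $t\ge1$ we have $r_i(t)=\pm\omega_t(y_i)$, with a sign depending only on $i$, where
\[\omega_t(y)=\frac{(t-k/2)^2-y}{(t+k/2)^2-y},\qquad y_i=(k/2-i)^2.\]
The $y_i$ are distinct modulo $p$, and so are the numbers $(t+k/2)^2$ for $1\le t\le d$.

Write $\langle j\rangle=b+1+2j$ and $J=n-19$. At least half of the elements of $M$ are of the second kind, so $M$ contains $\langle0\rangle,\dots,\langle3\rangle$, as well as $\alpha+\beta+2$. We replace these five elements by $u,v_m,v'_m,w_e,z_f$, where $0\le m\le4$, $e,f\ge0$ and
\begin{gather*}
v_m=\langle1-m\rangle,\quad v'_m=\langle m-8\rangle,\quad w_e=\langle-9-e\rangle,\quad z_f=\alpha+\beta+2-2f,\\
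(u,\,e+f)=(\langle3\rangle,\,J)\quad\text{or}\quad(\langle2\rangle,\,J-1).
\end{gather*}
These integers are positive and distinct, and the total lowering is $2n$.

Let $\phi=\sum_m\xi_m\omega_{v_m}\omega_{v'_m}$ with $\xi_m\in\F$. By \eqref{H}, there are non-zero constants $C'_i$ such that
\begin{equation}\label{three}
\sum_iC'_i\,\phi(y_i)\,(\omega_u\omega_{w_e}\omega_{z_f})(y_i)=0
\end{equation}
for every $\phi$ and every triple $(u,w_e,z_f)$ as above. Put
\[\Phi_\infty=\sum_iC'_i\phi(y_i),\qquad\Phi(t)=\sum_i\frac{C'_i\phi(y_i)}{(t+k/2)^2-y_i}.\]
By partial fractions, \eqref{three} reads
\begin{gather*}
\Phi_\infty+R_u\Phi(u)+R_{w_e}\Phi(w_e)+R_{z_f}\Phi(z_f)=0,\\
R_t=-2kt\prod_{t'}\frac{(t'-t-k)(t'+t)}{(t'-t)(t'+t+k)},
\end{gather*}
where $t'$ runs over the other two members of the triple. Since $w_e<u<z_f+k$, we always have $R_{z_f}\ne0$. Since $u-w_e$ is even, $R_{w_e}=0$ only if $z_f-w_e=k$.

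The pairs $(w_e,z_f)$ are the edges of the path $z_J,w_0,z_{J-1},w_1,\dots,z_0,w_J$. The difference $z_f-w_e$ increases strictly along this path, so at most one edge has $R_{w_e}=0$. Let $w_*$ be the vertex $w_e$ of this edge, or $w_0$ if there is no such edge. Choose $(\xi_0,\dots,\xi_4)\ne0$ satisfying the four linear conditions
\[\Phi_\infty=\Phi(\langle3\rangle)=\Phi(\langle2\rangle)=\Phi(w_*)=0.\]
Starting from $w_*$ and following the path in both directions, we find that $\Phi$ vanishes at all $2J+2=2n-36\ge n$ vertices.

As a function of $(t+k/2)^2$, $\Phi$ has a numerator of degree less than $n$. So it vanishes identically, and $\phi(y_i)=0$ for all $i$. The numerator of $\phi$ has degree at most $10<n$, hence $\phi=0$. But each product $\omega_{v_m}\omega_{v'_m}$ has a pole at $(v_m+k/2)^2$ that the others do not have. So all the $\xi_m$ vanish, a contradiction.
\end{proof}

\subsection{Dense sets}\label{dense}

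It remains to treat bounded values of $h=d-\beta$. Note that $N=hd-T_{h-1}-T_\alpha$, so in the critical case $A$ has density close to $1/h$.

\begin{prop}\label{big}
Fix $h\ge3$ and $\alpha\ge1$. If $p$ is large enough and $A\subset\F$ is asymmetric with $h|A|=p+T_{h-1}+T_\alpha$, then $0\in h^\wedge A\cup(h-1)^\wedge A$.
\end{prop}

\begin{proof}
Suppose that this fails for a sequence of primes $p\to\infty$, and write $d=|A|$. The equation $x_1+\dots+x_h=0$ has $O(p^{h-2})$ solutions in $A^h$, since each has a repeated entry. By Green's removal lemma \cite[Theorem 1.5]{Gr}, if there are $o(p^{h-1})$ solutions, then deleting $o(p)$ elements removes them all. We get $A'\subset A$ with $|A'|=p/h+o(p)$ and no solution. The Cauchy--Davenport theorem gives
\[|A'+A'|+(h-2)(|A'|-1)<p,\]
so $|A'+A'|\le2|A'|+o(p)$.

Serra and Z\'emor \cite{SZ} proved that if $p>2^{94}$, $|S+S|<(2+10^{-4})|S|$ and $m=|S+S|-2|S|\le\min\{|S|-4,\,p-|S+S|-3\}$, then $S$ lies in an arithmetic progression of length $|S|+m+1$. After a dilation, $A'$ therefore differs by $o(p)$ elements from an interval $[u,u+p/h]$.

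Let $j\in\{h-1,h\}$ and $\varepsilon>0$. An integer in $[ju+\varepsilon p,\,ju+jp/h-\varepsilon p]$ has $\gg_\varepsilon p^{j-1}$ representations as a sum of $j$ elements of this interval. Only $o(p^{j-1})$ of them use a repeated element, an element outside $A'$, or one prescribed element. Taking $j=h$, we get $u=lp/h+o(p)$ with $0\le l<h$. Taking $j=h-1$, we get $l\in\{0,h-1\}$. Replacing $A$ by $-A$ if necessary, we may assume $l=0$. For $a\in A$ we have $-a\notin(h-1)^\wedge(A'\setminus\{a\})$. Hence $A$ can be viewed as a set of integers in $[-o(p),\,p/h+o(p)]$.

Write $\max A=d+g$, so that $g=o(p)$. The absolute values of the elements of $A$ are $d$ distinct integers of $[1,d+g]$, and the negative elements are $o(p)$. So $g\ge0$, and the set $B=d+g-A$ contains $0$ and misses at most $g$ integers of $[0,d/2]$. We show that
\[t=h(d+g)-p=hg+T_{h-1}+T_\alpha=o(p)\]
is a sum of $h$ distinct elements of $B$. Then $p\in h^\wedge A$, a contradiction.

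Take the $h-2$ smallest elements of $B$, and write the largest of them as $h-3+g_1$, with $0\le g_1\le g$. Their sum is at most $T_{h-3}+(h-3)g$. Subtracting it from $t$ leaves an integer $t'\ge3g+2h-2$. The pairs $\{y,t'-y\}$ with $h-2+g_1\le y<t'/2$ are disjoint, and there are more than $g-g_1$ of them. At most $g-g_1$ of them contain an integer missing from $B$, so one of them lies in $B$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Suppose that \eqref{bound} fails. By Proposition \ref{small}, $N\ge p$ and $\Sigma_\alpha^\beta(A)\ne\F$. As long as $\alpha+\beta<d$ and $N(\alpha+1,\beta)=N-\alpha-1\ge p-1$, replace $(\alpha,\beta)$ by $(\alpha+1,\beta)$, and reorder the pair if necessary. Up to the symmetry $z\mapsto\sigma(A)-z$, the set of subsums can only shrink, so it remains different from $\F$.

Let $(\alpha',\beta')$ be the final pair. Then $\alpha'\ge\alpha$, $\beta'\ge\beta$, and either $\beta'=\beta$ or $\beta'-\alpha'\le1$. By Proposition \ref{small}, this pair satisfies $N\ge p$ and $\alpha'+\beta'\le d-2$. Since the process has stopped, $1\le\delta\le\alpha'$. By Proposition \ref{over}, $\delta=1$. So $(\alpha',\beta')$ is in the critical case, and we use the notation of this section for it.

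Let $c_0$ be any element missed by $\Sigma_{\alpha'}^{\beta'}(A)$, and take $k=1$. If $b\ge1$, Lemma \ref{B} gives $\sigma(A)=c=0$. If $b=0$, Lemma \ref{A} gives $\sigma(A)=0$. Then \eqref{E}, applied to $\Lambda$ with its largest part raised by $2$, gives $c=0$. In both cases $c_0=0$. Hence $\Sigma_{\alpha'}^{\beta'}(A)=\F\setminus\{0\}$, and the same holds for $\Sigma_\alpha^\beta(A)$. This proves (1), and shows that $\alpha\ge1$.

Since $A\ne-A$, the polynomial $\prod(1+a_iy)-\prod(1-a_iy)$ is non-zero. It is odd and has degree at most $d$. Its order of vanishing $k$ at $0$ is also that of $q_a-1$. For this $k$ we have $\theta\ne0$. Lemmas \ref{A}, \ref{B} and \ref{C} leave only two possibilities.

The first is $2h-1\le k\le b$ with $h\le35$. Then $\beta'=\beta$, so $\beta>d-36$. Also $\beta\ge b+1\ge2(d-\beta)$, so $\beta\ge2d/3$. Finally $1\le\alpha'\le h-2$, and Proposition \ref{big} bounds $p$ by an absolute constant $p_0$. This possibility is therefore excluded by the hypothesis of (2).

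The second is $(\alpha',\beta')\in\{(1,1),(1,2)\}$. Then $p=N(\alpha',\beta')$ is $T_d-2$ or $T_d-4$ respectively, and $(\alpha,\beta)$ is as stated in (2). No subset of $A$ with size in $[1,d-2]$ has sum $0$. No subset of size $d-1$ has sum $0$ either, because $\sigma(A)=0$ and $0\notin A$. So $A$ is a minimal zero-sum set.

Conversely, in the cases listed in (2) we have $N\ge p$ and $0\notin\Sigma_\alpha^\beta(A)$, so \eqref{bound} fails.\qed

\section{The exceptional sets}\label{sets}

The largest zero-sum free subsets of $\F$ were studied for large $p$ in \cite{NSV} and \cite{DP}. We use the following consequence of \cite[Theorem 6]{DP}. For $p$ large enough, their cardinality is the largest $m$ with $T_m\le p+1$. Each of them has a dilate, represented in $(-p/2,p/2)$, whose negative elements have sum at least $-4$ and whose positive elements have sum at most $p+2$.

\begin{proof}[Proof of Theorem \ref{Sets}]
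Each listed set has integer sum $p$, and its subsums lie in $[-2,p+2]$. Only the empty subset has integer sum $0$, so only the whole set has integer sum $p$. These are therefore minimal zero-sum sets, and they are clearly asymmetric.

Conversely, let $A$ be an asymmetric minimal zero-sum set, with $p=T_d-2$ or $p=T_d-4$, and let $a\in A$. Then $A\setminus\{a\}$ is a zero-sum free set of maximal cardinality. Dilate it as above, and let $s$ be its integer sum. Then $T_{d-1}-8\le s\le p+2$. Represent $a$ by $p-s\in[-2,d+6]$.

Now $A$ is a set of integers with sum $p$, whose negative elements have sum at least $-6$. The absolute values of its elements are distinct and have sum $T_d+O(1)$. So they include every integer from $1$ to $d-O(1)$.

Since $A$ has no zero-sum triple, if $j\ge2$ occurs with the same sign as $1$, then so does $j+1$, throughout this range. If $-1\in A$, it follows that $-1$ is the only negative element. If $1\in A$, the negative elements, if there are any, are $-2,\dots,-j$ for some $j$. Here $j\ge3$ is impossible, because $-2-j+(j+2)=0$.

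The set of negative elements is thus $\emptyset$, $\{-1\}$ or $\{-2\}$. Accordingly the absolute values have sum $p$, $p+2$ or $p+4$. This sum is at least $T_d$, and the solutions are exactly the listed sets.
\end{proof}

\begin{rem}
Theorem \ref{Sets} does not extend to all primes. For $p=19=T_6-2$, the set $\{1,3,9,-2,-5,-6\}$ is an asymmetric minimal zero-sum set. The dilation invariant $\sum a^4/(\sum a^2)^2$ equals $9$ for this set, whereas it equals $8$, $13$ and $4$ for the three listed sets. This is why Theorem \ref{Main} describes the exceptions as minimal zero-sum sets.
\end{rem}

\end{document}
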